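# A short proof of Sigmund's theorem for non-uniformly hyperbolic diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Sun and Tian proved that an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism has a natural full-measure set with the following property: the closure of any nonempty connected family of invariant measures on that set is the limit set of the empirical measures of a single orbit. We give a short proof. Its main step is a separation argument, which reduces the approximation of an arbitrary invariant measure to closing up one recurrent orbit for one test function. No specification property, ergodic decomposition, partition or quantitative recurrence is used. We also include a proof of the classical shadowing lemma that we need.

## 1. The theorem

### Setting

Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a closed Riemannian manifold $M$. Let $\omega$ be an ergodic invariant probability measure with no Lyapunov exponent in $(-\lambda,\mu)$, where $\lambda,\mu>0$. As usual, fix $0<\varepsilon\ll\lambda,\mu$. Explicitly, it suffices that
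$$(1+2/\alpha)\,\varepsilon<\min(\lambda,\mu).\tag{1}$$

For $k\ge1$, the *Pesin block* $\Lambda_k$ is the set of points $x$ whose orbit carries a $Df$-invariant splitting $E^s\oplus E^u$ such that, for all $m\in\mathbb Z$ and $n\ge1$,
$$\|Df^n|E^s_{f^mx}\|\le e^{\varepsilon(k+|m|)}e^{-(\lambda-\varepsilon)n},\qquad
\|Df^{-n}|E^u_{f^mx}\|\le e^{\varepsilon(k+|m|)}e^{-(\mu-\varepsilon)n},$$
$$\tan\angle(E^s_{f^mx},E^u_{f^mx})\ge e^{-\varepsilon(k+|m|)}.$$
We use the following basic facts [Po]. The blocks are compact and increasing, $f^{\pm1}\Lambda_k\subset\Lambda_{k+1}$, the splitting is continuous on each block, and $\omega(\bigcup_k\Lambda_k)=1$.

Put
$$\Gamma_k=\operatorname{supp}(\omega|_{\Lambda_k})\subset\Lambda_k,\qquad \Gamma=\bigcup_k\Gamma_k,$$
with $\Gamma_k=\emptyset$ if $\omega(\Lambda_k)=0$. These are the sets $\tilde\Lambda_k$ and $\tilde\Lambda$ of [LST]. By the definition of support and the invariance of $\omega$:

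- the sets $\Gamma_k$ are compact and increasing, and $f^{\pm1}\Gamma_k\subset\Gamma_{k+1}$;
- every nonempty relatively open subset of $\Gamma_k$ has positive $\omega$-measure;
- $\overline\Gamma=\operatorname{supp}\omega$.

Let $\mathcal K$ be the weak\* closure of the set of invariant probability measures $\nu$ with $\nu(\Gamma)=1$. Let $V_f(z)$ be the set of limit points of the empirical measures
$$\mathcal E_n(z)=\frac1n\sum_{t=0}^{n-1}\delta_{f^tz}.$$
A compact invariant set is *isolated* if it equals $\bigcap_{n\in\mathbb Z}f^nU$ for some neighbourhood $U$ of it.

**Theorem.** *Let $V\subset\mathcal K$ be nonempty and connected. Arbitrarily close to every point of $\operatorname{supp}\omega$ there is a point $z\in M$ with*
$$V_f(z)=\overline V.$$
*If $\operatorname{supp}\omega$ is isolated, then $z$ can be taken in $\operatorname{supp}\omega$.*

This contains the main theorem of Liang, Sun and Tian [LST, Theorem 1.1], in which every $\nu\in V$ satisfies $\nu(\Gamma)=1$. All numbered references to [LST] are to the 2010 preprint. As I recall it, the journal version also allows $V\subset\mathcal K$ and treats isolated supports, so I claim no novelty for the statement.

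### Previous work

Sigmund [S1, S2] proved the theorem for uniformly hyperbolic systems and for systems with specification. In the non-uniform setting, Hirayama [H] and Liang, Liu and Sun [LLS] used Katok's closing and shadowing lemmas [K, Po] to approximate invariant measures by periodic ones.

The proof in [LST] first derives from Katok's shadowing lemma a specification property for infinitely many orbit segments. It then approximates a non-ergodic measure by an explicit construction. One partitions a block according to Birkhoff averages, selects recurrent points with nearly equal return times, approximates the weights by rationals, and joins the resulting segments.

Liang, Liao, Sun and Tian [LLST] also compute the entropy of $\{z:V_f(z)=V\}$ when $V$ is compact and its measures have a common hyperbolic rate. They use ergodic decomposition and quantitative recurrence. Related results rest on the almost product property [PS], on closeability and linkability of periodic orbits [GK], or on increasing sequences of horseshoes [HT, HTWZ].

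### What is new

The contribution is the proof, which occupies Sections 2–4.

1. **Duality replaces the approximation construction.** The measures of closed pseudo-orbits through a fixed point have convex closure. By Hahn–Banach, it is then enough to prove a one-sided inequality for one function, and a single recurrent orbit provides it. This is Lemma 2, which replaces all of [LST, Section 4] and the return-time lemma imported there.
2. **Connectivity replaces specification.** We only need that any two vertices of a certain graph are joined by a path (Lemma 1). No covers or bounds on transition times are needed.
3. **One estimate finishes the proof.** All our closed pseudo-orbits start at the same point, so they concatenate without transition segments. Inequality (2) then gives both inclusions in $V_f(z)=\overline V$.

Like [LST], we use Katok's shadowing lemma. Section 5 proves it from the definition of the blocks, so no part of the work is left to a citation. Section 6 derives the corollaries.

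Several ingredients are classical. The slow walk through $V$ with rapidly growing repetitions is Sigmund's. Convexity through concatenation appears, for example, in [GK], and testing convex sets of measures against one function is standard in ergodic optimization. Viewing non-uniform pseudo-orbits as paths in a graph is familiar from Sarig's work [Sa].

## 2. The graph of pseudo-orbits

**Shadowing lemma** (Katok; proved in Section 5). *For every $\eta>0$ there are numbers $\beta_k>0$, $k\ge1$, with the following property. Suppose that for all $n\in\mathbb Z$,*
$$x_n\in\Lambda_{s_n},\qquad |s_{n+1}-s_n|\le1,\qquad d(fx_n,x_{n+1})<\beta_{s_n}.$$
*Then some $z\in M$ satisfies $d(f^nz,x_n)\le\eta e^{-\varepsilon s_n}$ for all $n\in\mathbb Z$.*

Fix $\eta>0$ and the corresponding numbers $\beta_k$. Define a directed graph $G$ whose vertices are the pairs $(x,i)$ with $x\in\Gamma_i$, and whose edges are
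$$(x,i)\to(y,j)\quad\Longleftrightarrow\quad |i-j|\le1\ \text{ and }\ d(fx,y)<\beta_i.$$
We call $i$ the *level* of $(x,i)$. Let $G_k$ be the subgraph spanned by the vertices of level at least $k$. The shadowing lemma applies to every bi-infinite path in $G$, and its accuracy improves as the level grows.

Orbit segments lift to paths. Suppose $x\in\Gamma_i$ and $f^nx\in\Gamma_j$, where $i,j\ge k$ and $n\ge|i-j|$. Then $f^tx\in\Gamma_{i+t}\cap\Gamma_{j+n-t}$ for $0\le t\le n$, so
$$\big(f^tx,\ \min(i+t,\ j+n-t)\big),\qquad 0\le t\le n,$$
is a path in $G_k$ from $(x,i)$ to $(f^nx,j)$. We write $\leadsto$ for a path.

**Lemma 1.** *In $G_k$ there is a path of positive length from any vertex $(x,i)$ to any vertex $(y,j)$.*

*Proof.* The sets
$$U=\Gamma_{i+1}\cap B(fx,\beta_i),\qquad W=\Gamma_{j+1}\cap f^{-1}B(y,\beta_{j+1})$$
contain $fx$ and $f^{-1}y$ respectively. They are relatively open in $\Gamma_{i+1}$ and $\Gamma_{j+1}$, so both have positive $\omega$-measure. By ergodicity, some $u\in U$ has $f^nu\in W$ for some $n\ge|i-j|$. Lifting this orbit segment gives
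$$(x,i)\to(u,i+1)\leadsto(f^nu,j+1)\to(y,j).\qquad\square$$

## 3. Loops approximate every measure

Fix $p\in\Gamma$, say $p\in\Gamma_{k_0}$. For $k\ge k_0$, a *$k$-loop* is a nonempty word $w=a_0\cdots a_{n-1}$ of vertices $a_t=(x_t,s_t)$ of $G_k$ such that
$$(p,k)=a_0\to a_1\to\cdots\to a_{n-1}\to(p,k).$$
Its length is $|w|=n$, and its measure is $\mathcal E(w)=\frac1n\sum_{t<n}\delta_{x_t}$. By Lemma 1, $k$-loops exist. A concatenation of $k$-loops is a $k$-loop.

**Lemma 2.** *For each $k\ge k_0$, the weak\* closure $\mathcal C$ of $\{\mathcal E(w): w\text{ is a }k\text{-loop}\}$ contains $\mathcal K$.*

*Proof.* If $u$ and $w$ are $k$-loops, then the $k$-loop $u^{|w|}w^{|u|}$ has measure $\frac12(\mathcal E(u)+\mathcal E(w))$. Hence the compact set $\mathcal C$ is convex.

Suppose that an invariant probability measure $\nu$ with $\nu(\Gamma)=1$ lies outside $\mathcal C$. By the Hahn–Banach theorem, after subtracting a constant, there is $\varphi\in C(M)$ with
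$$\int\varphi\,d\nu>0,\qquad \int\varphi\,d\mathcal E(w)\le0\quad\text{for every $k$-loop }w.$$

Write $S_n\varphi=\sum_{t<n}\varphi\circ f^t$. By Birkhoff's theorem, $S_n\varphi/n$ converges $\nu$-almost everywhere to a function with positive integral. So $S_n\varphi\to+\infty$ on a set of positive $\nu$-measure. This set meets some $\Gamma_j$, $j\ge k$, in positive measure. By Poincaré recurrence there are $y\in\Gamma_j$ and $n_i\to\infty$ with
$$f^{n_i}y\in\Gamma_j,\qquad S_{n_i}\varphi(y)\to+\infty.$$
Passing to a subsequence, we may assume $f^{n_i}y\to y'\in\Gamma_j$.

For all large $i$ we obtain a $k$-loop
$$(p,k)\leadsto(y,j)\leadsto(f^{n_i}y,j)\to(fy',j+1)\leadsto(p,k).$$
Here the middle path lifts the orbit of $y$. The first and last paths come from Lemma 1 and do not depend on $i$. The sum of $\varphi$ along this loop is therefore $S_{n_i}\varphi(y)+O(1)$, which is positive for large $i$. This is a contradiction.

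Thus $\mathcal C$ contains every such $\nu$. Being closed, it contains $\mathcal K$. $\square$

## 4. Proof of the theorem

Choose a dense sequence $(\varphi_i)_{i\ge1}$ in the unit ball of $C(M)$. For a signed measure $\xi$, put $\|\xi\|=\sum_i2^{-i}|\int\varphi_i\,d\xi|$. On probability measures this norm is at most $1$ and induces the weak\* topology.

**Choosing the loops.** Since $V$ is connected, for each $m$ any two of its points are joined by a finite sequence in $V$ with steps shorter than $1/m$. Indeed, the points reachable from a given one form a relatively open and closed set. For $m=1,2,\dots$ in turn, continue walking with such steps through a finite $1/m$-dense subset of $V$. This produces a sequence $(\nu_k)_{k\ge k_0}$ in $V$ whose set of limit points is $\overline V$ and which satisfies $\|\nu_{k+1}-\nu_k\|\to0$.

By Lemma 2, choose a $k$-loop $w_k$ with $\|\mathcal E(w_k)-\nu_k\|<1/k$. Then the set of limit points of $\mathcal E(w_k)$ is also $\overline V$, and $\|\mathcal E(w_{k+1})-\mathcal E(w_k)\|\to0$.

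**Concatenating them.** Starting from $N_{k_0-1}=0$, define
$$m_k=k\,(N_{k-1}+|w_{k+1}|),\qquad N_k=N_{k-1}+m_k|w_k|,$$
and form the infinite word
$$(x_n,s_n)_{n\ge0}=w_{k_0}^{m_{k_0}}\,w_{k_0+1}^{m_{k_0+1}}\,w_{k_0+2}^{m_{k_0+2}}\cdots.$$
This is a path in $G$. Indeed, the last vertex of $w_k$ lies in $G_k$ and has an edge to $(p,k)$. Its level is thus $k$ or $k+1$, so it also has an edge to $(p,k+1)$. Moreover $x_0=p$ and $s_n\to\infty$.

Let $N_k\le n<N_{k+1}$. The first $n$ vertices consist of complete copies of $w_k$ and $w_{k+1}$, apart from at most
$$N_{k-1}+|w_{k+1}|=m_k/k\le n/k$$
vertices. Therefore
$$\Big\|\frac1n\sum_{t<n}\delta_{x_t}-\mathcal E(w_k)\Big\|\le\|\mathcal E(w_{k+1})-\mathcal E(w_k)\|+\frac2k.\tag{2}$$
The right side tends to $0$, and $k$ runs through all integers $\ge k_0$ as $n$ increases. So the set of limit points of $\frac1n\sum_{t<n}\delta_{x_t}$ is exactly $\overline V$.

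**Shadowing.** Extend the path to $n<0$ by $(x_n,s_n)=(f^np,\ k_0+|n|)$. The shadowing lemma gives a point $z$ with
$$d(f^nz,x_n)\le\eta e^{-\varepsilon s_n}\qquad(n\in\mathbb Z).$$
These distances tend to $0$ as $n\to+\infty$. By uniform continuity of test functions, $\mathcal E_n(z)$ has the same limit points as $\frac1n\sum_{t<n}\delta_{x_t}$. Hence $V_f(z)=\overline V$.

Also $d(z,p)<\eta$, where $\eta>0$ and $p\in\Gamma$ were arbitrary and $\overline\Gamma=\operatorname{supp}\omega$. Finally, the whole orbit of $z$ stays within $\eta$ of $\operatorname{supp}\omega$. If this set is isolated and $\eta$ is small, then $z\in\operatorname{supp}\omega$. $\blacksquare$

## 5. Proof of the shadowing lemma

This is the classical fixed-point argument in Pesin's Lyapunov norm. It is independent of Sections 2–4.

**The norm.** Put $q=e^{2\varepsilon/\alpha}$. By (1) we can choose $\theta$ and $\tau$ with
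$$e^{\varepsilon-\min(\lambda,\mu)}<\theta<\tau<1/q.$$
Set $\sigma=1/q-\tau>0$. For $x\in\bigcup_k\Lambda_k$ and $v=v^s+v^u\in E^s_x\oplus E^u_x$, define
$$|v|_x=\max\Big\{\sum_{n\ge0}\theta^{-n}\|Df^nv^s\|,\ \sum_{n\ge0}\theta^{-n}\|Df^{-n}v^u\|\Big\}.$$
Shifting the index shows that $Df|E^s$ and $Df^{-1}|E^u$ have operator norm at most $\theta$ for this norm.

On $\Lambda_k$, the angle bound gives $\|v^s\|,\|v^u\|\le\sqrt2\,e^{\varepsilon k}\|v\|$, and both series are dominated by convergent geometric series. Thus the norm is continuous over $\Lambda_k$, and
$$\tfrac12\|v\|\le|v|_x\le Ce^{2\varepsilon k}\|v\|\qquad(x\in\Lambda_k),\tag{3}$$
with $C$ independent of $k$.

**One step.** Let $r_k=\rho q^{-k}$, where $0<\rho\le\eta/2$ will be fixed below. Consider $x\in\Lambda_k$ and $y\in\Lambda_{k+1}$ with $d(fx,y)$ less than half the injectivity radius. For small $\rho$, the map
$$F=\exp_y^{-1}\circ f\circ\exp_x$$
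is defined on $\{|v|_x\le r_k\}$. Write $F=A+R$, where $A=A^s\oplus A^u$ is the block-diagonal part of $D_0F$ with respect to the splittings at $x$ and $y$.

If $y=fx$, then $A=D_xf$. Since $f$ is $C^{1+\alpha}$ and $M$ is compact, Taylor's formula and (3) give, for $|v|_x\le r_k$,
$$|R(v)|_y\le C'e^{2\varepsilon k}r_k^{1+\alpha}=C'\rho^\alpha r_k,$$
with $C'$ independent of $x$, $k$ and $\rho$. Fix $\rho$ so small that $C'\rho^\alpha<\sigma$. Then, for $y=fx$, the map $A^u$ is invertible and
$$|A^s|<\tau,\qquad |(A^u)^{-1}|<\tau,\qquad \max_{|v|_x\le r_k}|R(v)|_y<\sigma r_k.\tag{4}$$

The splitting and the norm are continuous on blocks, so these are open conditions on $(x,y)\in\Lambda_k\times\Lambda_{k+1}$. By compactness, there is $\beta_k>0$ such that they hold whenever $d(fx,y)<\beta_k$.

**The fixed point.** Let $(x_n,s_n)$ be as in the lemma. Since $x_{n+1}\in\Lambda_{s_n+1}$, the pair $(x_n,x_{n+1})$ gives a map $F_n=A_n+R_n$ satisfying (4) with $k=s_n$. The set
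$$\mathcal B=\prod_{n\in\mathbb Z}\{v\in T_{x_n}M:\ |v|_{x_n}\le r_{s_n}\}$$
is convex, and compact in the product topology. Define a continuous map $\Phi$ on $\mathcal B$ by
$$(\Phi v)^s_{n+1}=A_n^sv_n^s+R_n(v_n)^s,\qquad
(\Phi v)^u_n=(A_n^u)^{-1}\big(v_{n+1}^u-R_n(v_n)^u\big).$$
By (4) and $|s_{n+1}-s_n|\le1$, the norms of these two vectors are at most, respectively,
$$(\tau+\sigma)r_{s_n}=r_{s_n}/q\le r_{s_{n+1}}
\qquad\text{and}\qquad
\tau(q+\sigma)r_{s_n}\le q(\tau+\sigma)r_{s_n}=r_{s_n}.$$
So $\Phi(\mathcal B)\subset\mathcal B$.

The Schauder–Tychonoff theorem states that a continuous self-map of a nonempty compact convex set in a Hausdorff locally convex space has a fixed point. For $\Phi$, the fixed-point equations say exactly that $v_{n+1}=F_n(v_n)$ for all $n$. Hence $z=\exp_{x_0}v_0$ satisfies $f^nz=\exp_{x_n}v_n$. By (3),
$$d(f^nz,x_n)\le2r_{s_n}\le\eta e^{-\varepsilon s_n}.\qquad\square$$

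## 6. Generic points and maximal oscillation

Taking $V=\{\nu\}$ shows that every $\nu\in\mathcal K$ has generic points arbitrarily close to every point of $\operatorname{supp}\omega$. This gives [LST, Corollary 1.2].

Let $O=\{z\in M:V_f(z)\supset\mathcal K\}$ be the set of points of *maximal oscillation*.

**Corollary.** *The set $O$ is a $G_\delta$ whose closure contains $\operatorname{supp}\omega$. If $\operatorname{supp}\omega$ is isolated, then $O\cap\operatorname{supp}\omega$ is residual in $\operatorname{supp}\omega$ for the relative topology. If $\mathcal K\ne\{\omega\}$, then every $z\in O$ is irregular, that is, $\mathcal E_n(z)$ diverges.*

*Proof.* If $(\xi_i)$ is a dense sequence in $\mathcal K$, then
$$O=\bigcap_{i,m\ge1}\ \bigcup_{n\ge m}\{z:\|\mathcal E_n(z)-\xi_i\|<1/m\},$$
which is a $G_\delta$. The set $\mathcal K$ is convex, hence connected, so the theorem with $V=\mathcal K$ gives both density statements. The last assertion holds because $V_f(z)$ then has at least two elements. $\square$

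This gives [LST, Theorems 1.3 and 1.5] under the convention of [LST, Theorem 1.1], where a set is called dense in $\operatorname{supp}\omega$ if its closure contains $\operatorname{supp}\omega$. For residuality of $O$ in the relative topology, some hypothesis such as isolation is necessary, as the following example shows.

**Example.** Take an affine Smale horseshoe $H\cong\{0,1\}^{\mathbb Z}$ on which $Df=\pm\operatorname{diag}(1/3,3)$ in a Euclidean chart, and let $\lambda=\mu=\log3$. Then $H\subset\Lambda_1$, so $\Gamma=\operatorname{supp}\omega$ for every ergodic $\omega$ on $H$.

Let $\omega$ be the stationary law of an independent concatenation of the words $1^n0^n$, $n\ge1$, chosen with probabilities $2^{-n}$. It is ergodic, being a factor of a tower of integrable height over a Bernoulli shift. Its support contains both constant sequences, so $\mathcal K$ contains their two Dirac masses.

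No word $01^a0^b$ with $1\le a<b$ occurs in $\operatorname{supp}\omega$. Hence every $z\in\operatorname{supp}\omega$ either ends in $0^\infty$ or has upper forward frequency of zeros at most $1/2$. In both cases $V_f(z)$ misses one of the two Dirac masses. Thus $O\cap\operatorname{supp}\omega=\emptyset$.

## References

[GK] K. Gelfert, D. Kwietniak, *On density of ergodic measures and generic points*, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1404.0456.

[H] M. Hirayama, *Periodic probability measures are dense in the set of invariant measures*, Discrete Contin. Dyn. Syst. 9 (2003), 1185–1192.

[HT] X. Hou, X. Tian, *Entropy of irregular points that are not uniformly hyperbolic*, arXiv:2111.08325.

[HTWZ] Z. Huang, X. Tian, X. Wang, X. Zhao, *Topological entropy of saturated sets for Lorenz attractors*, arXiv:2610.18148.

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980), 137–173.

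[LLS] C. Liang, G. Liu, W. Sun, *Approximation properties on invariant measure and Oseledec splitting in non-uniformly hyperbolic systems*, Trans. Amer. Math. Soc. 361 (2009), 1543–1579.

[LLST] C. Liang, G. Liao, W. Sun, X. Tian, *Variational equalities of entropy in nonuniformly hyperbolic systems*, arXiv:1110.6091.

[LST] C. Liang, W. Sun, X. Tian, *Ergodic properties of invariant measures for $C^{1+\alpha}$ non-uniformly hyperbolic systems*, arXiv:1011.5300 (2010); Ergodic Theory Dynam. Systems 33 (2013).

[PS] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007), 929–956.

[Po] M. Pollicott, *Lectures on Ergodic Theory and Pesin Theory on Compact Manifolds*, London Math. Soc. Lecture Note Ser. 180, Cambridge University Press, 1993.

[Sa] O. Sarig, *Symbolic dynamics for surface diffeomorphisms with positive entropy*, J. Amer. Math. Soc. 26 (2013), 341–426.

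[S1] K. Sigmund, *Generic properties of invariant measures for Axiom A diffeomorphisms*, Invent. Math. 11 (1970), 99–109.

[S2] K. Sigmund, *On dynamical systems with the specification property*, Trans. Amer. Math. Soc. 190 (1974), 285–299.
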